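# Sharp restricted weak type extrapolation for multilinear Muckenhoupt classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Luque and Ombrosi showed that a restricted weak type estimate, valid for all weights in the multilinear class $A^{\mathcal R}_{\vec p,\vec r}$, extrapolates to the lower endpoint $\vec r$. We show that it extrapolates, upwards and downwards, to every exponent $\vec q$ in the range and every weight in $A^{\mathcal R}_{\vec q,\vec r}$. We also determine exactly which Lorentz spaces can be reached: $L^{p_i,\alpha_i}$ extrapolates to $L^{q_i,\beta_i}$ if and only if $1/\beta_i\ge 1/\alpha_i+(1/q_i-1/p_i)_+$. In particular, the known endpoint space $L^{1,1/p}$ improves to the optimal $L^{1,p/(2p-1)}$, already in the linear case. Finally, we show that the class $\widehat A_p$ of Carro, Grafakos and Soria is strictly smaller than $A_p^{\mathcal R}$.

## 1. Introduction

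### 1.1. Setting

A weight is a measurable function on $\mathbb R^n$ that is positive and finite a.e. Cubes have sides parallel to the axes, $M$ is the Hardy–Littlewood maximal operator, and $\|\cdot\|_p$ is the norm of $L^p(dx)$.

As in [N], we normalize weights as multipliers, which allows infinite exponents. For $0<p,\alpha\le\infty$ put
$$
\|f\|_{p,\alpha;\omega}=\Big\|\big(2^k\|\omega\chi_{\{|f|>2^k\}}\|_p\big)_{k\in\mathbb Z}\Big\|_{\ell^\alpha}.
$$
For $p<\infty$ this is equivalent to the usual quasi-norm of the Lorentz space $L^{p,\alpha}(\omega^p\,dx)$, with constants depending only on $p,\alpha$.

Local averages are indexed by *reciprocal* exponents. For $a>0$,
$$
\langle f\rangle_{a,Q}=|Q|^{-a}\|f\chi_Q\|_{L^{1/a}},\qquad
\langle f\rangle^*_{a,Q}=|Q|^{-a}\|f\chi_Q\|_{L^{1/a,\infty}}.
$$
For $a=0$ both symbols mean $\operatorname{ess\,sup}_Q|f|$.

Fix $m\ge1$, $r_1,\dots,r_m\in(0,\infty)$ and $s\in(0,\infty]$. Call $\vec p=(p_1,\dots,p_m)$ *admissible* if
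$$
r_i\le p_i\le\infty\quad\text{for all } i,\qquad \frac1p:=\sum_i\frac1{p_i}\ge\frac1s .
$$
For a tuple of weights $\vec\omega$ write $\omega=\prod_i\omega_i$. We say that $\vec\omega\in\mathcal R_{\vec p}$ if
$$
[\vec\omega]_{\vec p}:=\sup_Q\ \langle\omega\rangle_{\frac1p-\frac1s,Q}\prod_{i=1}^m\langle\omega_i^{-1}\rangle^*_{\frac1{r_i}-\frac1{p_i},Q}<\infty. \tag{1.1}
$$
With $w_i=\omega_i^{p_i}$ and $s=r_{m+1}'$, this is exactly the class $A^{\mathcal R}_{\vec p,\vec r}$ of [LLO]. For $m=r_1=1$ and $s=\infty$, it says that $\omega^p$ belongs to the Kerman–Torchinsky class $A_p^{\mathcal R}$; see [KT] and [LLO, Remark 3.4]. Removing the stars in (1.1) gives the classical multilinear class of [LMO], which we denote by $\mathcal A_{\vec p}$.

Let $\mathcal F$ be a family of tuples $(g,f_1,\dots,f_m)$ of measurable functions. We say that $\mathcal F$ satisfies $\mathrm{RW}(\vec p,\vec\alpha)$ if there is a nondecreasing function $\Phi$ such that
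$$
\|g\|_{p,\infty;\omega}\le\Phi([\vec\omega]_{\vec p})\prod_{i=1}^m\|f_i\|_{p_i,\alpha_i;\omega_i} \tag{1.2}
$$
for all tuples in $\mathcal F$ and all $\vec\omega\in\mathcal R_{\vec p}$ for which every factor on the right is finite. Monotone dependence on the characteristic is the usual convention in extrapolation.

### 1.2. Previous results

**One variable.** Carro, Grafakos and Soria [CGS] introduced the class
$$
\widehat A_p=\{u(Mh)^{1-p}:u\in A_1,\ h\in L^1_{\rm loc}\}\subset A_p^{\mathcal R}.
$$
By [CGS], Carro–Soria [CS] and Baena-Miret–Carro [BC], a bound $L^{p,1}(w)\to L^{p,\infty}(w)$ for all $w\in\widehat A_p$ implies a bound $L^{q,\min\{1,q/p\}}(w)\to L^{q,\infty}(w)$ for all $1\le q<\infty$ and $w\in\widehat A_q$. Linear upward extrapolation from weak type $(1,1)$ is due to [BC], and we claim no novelty for that case. Whether $\widehat A_p=A_p^{\mathcal R}$ is recorded as open in [R, §2.2].

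**Several variables.** Roure-Perdices [R] extended this theory, again with the indices $\min\{1,q_i/p_i\}$, to tuples in which each weight separately belongs to an enlargement of $\widehat A_{p_i}$. See [CO] for applications. For joint conditions on the weights, he extrapolated from $(p_1,1,\dots,1)$ to $(1,\dots,1)$ [R, Theorem 8.21].

The strongest result we know for the classes (1.1) is due to Li, Luque and Ombrosi [LLO, Theorem 1.2]. For $1\le r_i\le p_i<\infty$, $s>\max\{1,p\}$ and $0<\alpha_i\le p_i$, it states that
$$
\mathrm{RW}(\vec p,\vec\alpha)\ \Longrightarrow\ \mathrm{RW}\big(\vec r,(\alpha_ir_i/p_i)_i\big). \tag{1.3}
$$
The extrapolation theorems of [LMO] and [N], and their recent extension to Banach function spaces [C], start from strong type hypotheses and do not give estimates of this kind.

### 1.3. New results

**Theorem A.** *Let $\vec p,\vec q$ be admissible with $q<s$, and let $\vec\alpha,\vec\beta\in(0,\infty]^m$. The implication*
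$$
\mathrm{RW}(\vec p,\vec\alpha)\Longrightarrow\mathrm{RW}(\vec q,\vec\beta)
$$
*holds for every family $\mathcal F$ if and only if*
$$
\frac1{\beta_i}\ge\frac1{\alpha_i}+\Big(\frac1{q_i}-\frac1{p_i}\Big)_+,\qquad i=1,\dots,m. \tag{1.4}
$$

This improves (1.3) in three ways.

1. **All exponents and all weights are reached.** The conclusion holds at every admissible $\vec q$ with $q<s$, for the whole class $\mathcal R_{\vec q}$. Some coordinates may go up while others go down. The condition $q<s$ cannot be dropped (Remark 5.1).

2. **The endpoint spaces are larger, and optimal.** At $\vec q=\vec r$,
$$
\frac{p_i}{\alpha_ir_i}-\Big(\frac1{\alpha_i}+\frac1{r_i}-\frac1{p_i}\Big)=p_i\Big(\frac1{\alpha_i}-\frac1{p_i}\Big)\Big(\frac1{r_i}-\frac1{p_i}\Big).
$$
So the improvement is strict whenever $\alpha_i<p_i$ and $r_i<p_i$. For $r_i=\alpha_i=1$, the space $L^{1,1/p_i}$ becomes $L^{1,p_i/(2p_i-1)}$, whose second index always exceeds $1/2$.

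3. **More starting points are allowed**, namely $p_i=\infty$, $p=s$ and $\alpha_i>p_i$.

Optimality refers to arbitrary tuples of functions, which is the setting of [LLO]. Particular operators may of course satisfy better bounds.

For classical weights in the open range, the Lorentz indices disappear altogether. No operator is involved, so interpolation is not available to prove this.

**Theorem B.** *Suppose that $\mathcal F$ satisfies $\mathrm{RW}(\vec p,\vec\alpha)$ for some admissible $\vec p$ and some $\vec\alpha$. If $r_i<q_i<\infty$, $q<s$ and $\vec v\in\mathcal A_{\vec q}$, then*
$$
\|gv\|_q\le C\prod_i\|f_iv_i\|_{q_i}
$$
*for all tuples in $\mathcal F$ with finite norms on the right. The constant depends on $\vec v$ only through an upper bound for its characteristic.*

Our last result answers the factorization question. It shows that, even for $m=1$, a conclusion for all of $A_q^{\mathcal R}$ covers more weights than a conclusion for $\widehat A_q$.

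**Theorem C.** *For every $n\ge1$ and $1<p<\infty$ there is $w\in A_p^{\mathcal R}(\mathbb R^n)$ that is not comparable to any weight of the form*
$$
u\prod_{l=1}^L(Mh_l)^{\theta_l(1-p)},\qquad u\in A_1,\quad\theta_l>0,\quad\sum_l\theta_l=1.
$$
*In particular, $\widehat A_p\ne A_p^{\mathcal R}$.*

**Method.** Changing one exponent at a time follows [D] and [LMO]. Building auxiliary weights from a weighted maximal function, controlled by a Sawyer-type inequality, follows [R] and [LLO]. There are two new ingredients. Going down, we apply the maximal function to an optimized combination of the level sets of $f_j$, rather than to a power of $f_j$. Going up, we use the room given by the reverse Hölder inequality for the product weight, together with a sparse estimate.

**Constants.** Unless stated otherwise, constants depend only on $n$, the exponents, $\Phi$, and upper bounds for the characteristics of the given weights. Every membership of an auxiliary weight in a class is asserted with such a constant. We use the standard theory of $A_\infty$ and BMO, for which see [G].

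## 2. Weights and geometric means

For a weight $f$ with $\log f\in L^1_{\rm loc}$, put
$$
\gamma_Q(f)=\exp\Big(\frac1{|Q|}\int_Q\log f\Big).
$$
This quantity is multiplicative in $f$. For $a\ge0$,
$$
\gamma_Q(f)\le\langle f\rangle_{a,Q},\qquad\gamma_Q(f)\le e^a\langle f\rangle^*_{a,Q}. \tag{2.1}
$$
The first inequality is Jensen's. The second follows by integrating the logarithm of the rearrangement bound $(f\chi_Q)^*(t|Q|)\le t^{-a}\langle f\rangle^*_{a,Q}$ over $0<t<1$.

Write $f\in\mathcal S_a$ if $\langle f\rangle_{a,Q}\le C\gamma_Q(f)$ for all $Q$. Write $f\in\mathcal W_a$ if $\langle f\rangle^*_{a,Q}\le C\gamma_Q(f)$ for all $Q$. Thus $\mathcal S_1=A_\infty$. We use four standard facts.

* **(P1)** By Hölder's inequality in its strong and weak forms, $\mathcal S_a\mathcal S_b\subset\mathcal S_{a+b}$ and $\mathcal W_a\mathcal W_b\subset\mathcal W_{a+b}$. For $c\ge0$, the map $f\mapsto f^c$ sends $\mathcal S_a$ to $\mathcal S_{ca}$ and $\mathcal W_a$ to $\mathcal W_{ca}$.
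* **(P2)** By the Chebyshev and Kolmogorov inequalities, $\mathcal S_a\subset\mathcal W_a\subset\mathcal S_b$ for $b>a$.
* **(P3)** If $a>0$ and $f\in\mathcal S_a$, then $f\in\mathcal S_{a-\varepsilon}$ for some $\varepsilon\in(0,a)$. This is the reverse Hölder inequality for $f^{1/a}$.
* **(P4)** $A_\infty$ weights are doubling. If $\mu,\rho\in A_\infty$, there is $\varepsilon\in(0,1)$ such that $\mu(E)/\mu(Q)\le C(\rho(E)/\rho(Q))^\varepsilon$ for all measurable $E\subset Q$.

**Lemma 2.1.** *Let $\vec p$ be admissible. Then $\vec\omega\in\mathcal R_{\vec p}$ if and only if*
$$
\omega\in\mathcal S_{1/p-1/s}\quad\text{and}\quad\omega_i^{-1}\in\mathcal W_{1/r_i-1/p_i}\ \text{ for all } i.
$$
*The same holds for $\mathcal A_{\vec p}$, with $\mathcal S$ in place of $\mathcal W$.*

*Proof.* Suppose that (1.1) holds. Each factor in it is positive, hence finite. So the positive parts of $\log\omega,\log\omega_1^{-1},\dots,\log\omega_m^{-1}$ are locally integrable. These functions sum to zero, so they are themselves locally integrable.

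Since $\gamma_Q(\omega)\prod_i\gamma_Q(\omega_i^{-1})=1$, the expression in (1.1) equals
$$
\frac{\langle\omega\rangle_{1/p-1/s,Q}}{\gamma_Q(\omega)}\prod_i\frac{\langle\omega_i^{-1}\rangle^*_{1/r_i-1/p_i,Q}}{\gamma_Q(\omega_i^{-1})}.
$$
By (2.1) each quotient is bounded below. Hence the product is bounded if and only if each quotient is bounded. The proof for $\mathcal A_{\vec p}$ is the same. ∎

**Lemma 2.2.** *Let $0<r<\infty$, $r\le q\le\infty$, $b=1/r-1/q$ and $v^{-1}\in\mathcal W_b$. For measurable $E\subset Q$,*
$$
\gamma_Q(v)\,|E|^{1/r}\le C|Q|^b\,\|v\chi_E\|_q.
$$

*Proof.* Assume $|E|>0$. Outside a subset of $Q$ of measure at most $|E|/2$, we have $v^{-1}\le C\gamma_Q(v)^{-1}(|Q|/|E|)^b$. So $v\ge c\gamma_Q(v)(|E|/|Q|)^b$ on at least half of $E$. Take the $L^q$ norm. ∎

## 3. A majorant

For $\mu\in A_\infty$ and $0\le F\in L^1$, write $F(Q)=\int_QF$ and
$$
H_\mu F(x)=\sup_{Q\ni x}\frac{F(Q)}{\mu(Q)}.
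$$
Let $H_\mu^{\mathcal D}$ be the version in which $Q$ is restricted to a dyadic grid $\mathcal D$. By (P4), $\mu(Q)\to\infty$ along strictly increasing dyadic chains. So maximal cubes exist at every positive level, and
$$
\mu(\{H_\mu^{\mathcal D}F>y\})\le\|F\|_1/y. \tag{3.1}
$$
There are $3^n$ grids such that every cube lies in a cube of comparable size from one of them. By doubling, $H_\mu F\le C\max_{\mathcal D}H_\mu^{\mathcal D}F$, the maximum being over these grids.

We recall the Calderón–Zygmund stopping cubes. Fix $\mathcal D$, and choose $A$ so that the parent of any $Q\in\mathcal D$ has $\mu$-measure at most $A\mu(Q)/2$. Let $\mathcal Q_k$ consist of the maximal dyadic cubes with $F(Q)>A^k\mu(Q)$. Let $\Omega_k$ be their union, and let $\mathcal Q=\bigcup_{k\in\mathbb Z}\mathcal Q_k$.

For $Q\in\mathcal Q_k$, maximality gives $F(Q)\le\frac12A^{k+1}\mu(Q)$, and therefore $\mu(Q\cap\Omega_{k+1})\le\mu(Q)/2$. The sets $D_Q=Q\setminus\Omega_{k+1}$ are pairwise disjoint and satisfy $\mu(D_Q)\ge\mu(Q)/2$. Using (P4), we obtain
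$$
H_\mu^{\mathcal D}F\le A\sum_{Q\in\mathcal Q}\frac{F(Q)}{\mu(Q)}\chi_{D_Q}\ \text{ a.e.},\qquad
\rho(Q)\le C\rho(D_Q)\ \text{ for each }\rho\in A_\infty. \tag{3.2}
$$

**Lemma 3.1.** *Let $\mu\in A_\infty$, let $0\le F\in L^1$ be nonzero, and put $U=\mu H_\mu F$. Then:*

(a) *$U\ge F$ a.e.*

(b) *For $\rho\in A_\infty$ and $\lambda>0$, we have $\rho(\{U>\lambda\rho\})\le C\|F\|_1/\lambda$.*

(c) *$U\in\mathcal W_1$ and $\mu/U\in\mathcal S_0$.*

*The constants do not depend on $F$.*

Part (b) is the Sawyer-type inequality used in [R] and [LLO], which goes back to [CMP]. The local estimate behind (c) appears in the proof of [LLO, Proposition 3.1]. We include proofs to make the uniformity of the constants explicit.

*Proof.* Part (a) follows from Lebesgue's differentiation theorem.

(b) By homogeneity and the dyadic reduction, it suffices to estimate $\rho(\{\mu H_\mu^{\mathcal D}F>\rho\})$. By (3.2), this set is covered a.e. by the sets
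$$
B_Q=\{x\in D_Q:\rho(x)<A\mu(x)F(Q)/\mu(Q)\},\qquad Q\in\mathcal Q.
$$
Put $d_Q=F(Q)/\rho(Q)$ and $y_Q=\rho(B_Q)/\rho(Q)\le1$. Integrating over $B_Q$ and using (P4) gives
$$
y_Q\le Ad_Q\frac{\mu(B_Q)}{\mu(Q)}\le Cd_Qy_Q^\varepsilon.
$$
Hence $y_Q\le C\min(1,d_Q)^\kappa$, where $\kappa=1/(1-\varepsilon)>1$. By (3.2), and by (3.1) applied to $\rho$,
$$
\sum_Q\rho(B_Q)\le C\sum_Q\min(1,d_Q)^\kappa\rho(D_Q)\le C\int\min(1,H_\rho^{\mathcal D}F)^\kappa\rho
\le C\|F\|_1\int_0^1y^{\kappa-2}\,dy.
$$
The last integral is finite, which proves (b).

(c) By (b), $U$ is finite a.e. Fix $Q$ and put $h=\inf_QH_\mu F\in(0,\infty)$. If a cube $P$ meets $Q$ and is not contained in $3Q$, then $Q\subset5P$. Doubling then gives $F(P)/\mu(P)\le Ch$. Thus, on $Q$,
$$
h\mu\le U\le\mu H_\mu(F\chi_{3Q})+Ch\mu.
$$
Also $F(3Q)\le h\mu(3Q)\le Ch\mu(Q)$. Part (b) with $\rho=1$ now yields
$$
\langle U\rangle^*_{1,Q}\le Ch\frac{\mu(Q)}{|Q|}\le Ch\gamma_Q(\mu).
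$$
In particular, $\log U$ is integrable on $Q$. By (2.1),
$$
h\gamma_Q(\mu)\le\gamma_Q(U)\le e\langle U\rangle^*_{1,Q}\le Ch\gamma_Q(\mu).
$$
This proves $U\in\mathcal W_1$. It also gives $\mu/U\le1/h\le C\gamma_Q(\mu/U)$ on $Q$. ∎

## 4. Theorem A: sufficiency

In the next two propositions, $\vec p$ and $\vec q$ are admissible and differ only in the coordinate $j$, and $q<s$. In particular $q<\infty$.

Both proofs begin in the same way. Fix $\vec v\in\mathcal R_{\vec q}$ and a tuple in $\mathcal F$ whose input norms in the desired conclusion are finite. Put
$$
a=\frac1q-\frac1s>0,\qquad b=\frac1{r_j}-\frac1{q_j},\qquad\rho=v^q.
$$
By Lemma 2.1, (P1) and (P2), we have $v\in\mathcal S_a$, $v_j^{-1}\in\mathcal W_b$ and $\rho\in A_\infty$.

Fix $l\in\mathbb Z$ and a bounded set $G\subset\{|g|>2^l\}$ of positive measure. By monotone convergence, it suffices to bound $2^l\rho(G)^{1/q}$ by a constant times the product of the input norms. We will construct a weight $\omega_j$ and keep $\omega_i=v_i$ for $i\ne j$.

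**Proposition 4.1 (going down).** *Suppose that $\theta=1/q_j-1/p_j>0$. Then $\mathrm{RW}(\vec p,\vec\alpha)$ implies $\mathrm{RW}(\vec q,\vec\beta)$, where $1/\beta_j=1/\alpha_j+\theta$ and $\beta_i=\alpha_i$ for $i\ne j$.*

*Proof.* Note that $q_j,\beta_j<\infty$, and that $\theta\le a$ because $\vec p$ is admissible. Put
$$
E_k=\{|f_j|>2^k\},\qquad e_k=\|v_j\chi_{E_k}\|_{q_j},\qquad N=\|f_j\|_{q_j,\beta_j;v_j}.
$$
If $N>0$, define
$$
c_k=(2^ke_k/N)^{\beta_j},\qquad F=\sum_{k:\,e_k>0}c_k\,(v_j/e_k)^{q_j}\chi_{E_k}.
$$
Then $\|F\|_1=\sum_kc_k=1$. If $N=0$, take any $F\ge0$ with $\|F\|_1=1$. Set
$$
\mu=v^{1/a}\in A_\infty,\qquad U=\mu H_\mu F,\qquad\omega_j=v_jU^{-\theta}.
$$

*The weight class.* By Lemma 3.1(c) and (P1),
$$
\omega_j^{-1}=v_j^{-1}U^\theta\in\mathcal W_{b+\theta},\qquad
\omega=\mu^{a-\theta}(\mu/U)^\theta\in\mathcal S_{a-\theta}.
$$
Here $b+\theta=1/r_j-1/p_j$ and $a-\theta=1/p-1/s$. Lemma 2.1 gives $[\vec\omega]_{\vec p}\le C$.

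*The input.* We claim that
$$
\|f_j\|_{p_j,\alpha_j;\omega_j}\le N. \tag{4.1}
$$
This is trivial if $N=0$. Otherwise consider $k$ with $e_k>0$; the remaining sets $E_k$ are null. Since $U\ge F$ and $1-q_j\theta=q_j/p_j$, on $E_k$ we have
$$
\omega_j\le c_k^{-\theta}e_k^{q_j\theta}v_j^{q_j/p_j}.
$$
Hence
$$
2^k\|\omega_j\chi_{E_k}\|_{p_j}\le c_k^{-\theta}2^ke_k=Nc_k^{1/\alpha_j}.
$$
Taking the $\ell^{\alpha_j}$ norm proves (4.1). The computation is also valid when $p_j$ or $\alpha_j$ is infinite.

*The output.* By Lemma 3.1(b), for a sufficiently large constant $K$ the set
$$
G'=\{x\in G:U(x)\le K\rho(x)/\rho(G)\}
$$
satisfies $\rho(G')\ge\rho(G)/2$. On $G'$ we have $\omega=\rho^{1/q}U^{-\theta}\ge K^{-\theta}\rho(G)^\theta\rho^{1/p}$. Thus $\|\omega\chi_G\|_p\ge c\rho(G)^{1/q}$, also when $p=\infty$. By (1.2) and (4.1),
$$
2^l\rho(G)^{1/q}\le C\|g\|_{p,\infty;\omega}\le C\prod_i\|f_i\|_{q_i,\beta_i;v_i}.\qquad∎
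$$

**Proposition 4.2 (going up).** *Suppose that $\tau=1/p_j-1/q_j>0$. Then $\mathrm{RW}(\vec p,\vec\alpha)$ implies $\mathrm{RW}(\vec q,\vec\alpha)$.*

*Proof.* Write $r=r_j$ and $\vartheta=\tau/b\in(0,1]$. By (P3), $v\in\mathcal S_{a-\varepsilon}$ for some $\varepsilon\in(0,a)$. Define $t\in(0,1)$ by $\tau/t=\tau+\varepsilon/2$, and set
$$
\mu=v_j^{-t/b},\qquad F=\rho^t\chi_G,\qquad U=\mu H_\mu F,\qquad\omega_j=v_jU^{\tau/t}.
$$
We have $\mu\in\mathcal W_t\subset A_\infty$ because $t<1$, and $F\in L^1$ because $G$ is bounded. Note also that
$$
\omega_j=v_j^{1-\vartheta}\big((H_\mu F)^{b/t}\big)^\vartheta. \tag{4.2}
$$

*The weight class.* By Lemma 3.1(c), $U^{\tau/t}\in\mathcal W_{\tau+\varepsilon/2}\subset\mathcal S_{\tau+\varepsilon}$. Therefore
$$
\omega=vU^{\tau/t}\in\mathcal S_{a+\tau},\qquad
\omega_j^{-1}=(v_j^{-1})^{1-\vartheta}(\mu/U)^{\tau/t}\in\mathcal W_{b-\tau}.
$$
Here $a+\tau=1/p-1/s$ and $b-\tau=1/r_j-1/p_j$. Lemma 2.1 gives $[\vec\omega]_{\vec p}\le C$.

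*The input.* We first show that, for every measurable $E$,
$$
\|(H_\mu F)^{b/t}\chi_E\|_r\le C\rho(G)^b\|v_j\chi_E\|_{q_j}. \tag{4.3}
$$
It suffices to treat $H_\mu^{\mathcal D}$. For the stopping cubes in (3.2), put $z_Q=(F(Q)/|Q|)^{1/t}$. Since $|Q|\le C|D_Q|$ and $M$ is bounded on $L^{1/t}$,
$$
\sum_{Q\in\mathcal Q}z_Q|Q|\le C\int(MF)^{1/t}\le C\int F^{1/t}=C\rho(G). \tag{4.4}
$$
Jensen's inequality gives $\mu(Q)\ge|Q|\gamma_Q(v_j)^{-t/b}$, so
$$
(F(Q)/\mu(Q))^{b/t}\le z_Q^b\,\gamma_Q(v_j).
$$
Now apply (3.2), Lemma 2.2, and Hölder's inequality with $br+r/q_j=1$:
$$
\begin{aligned}
\int_E(H_\mu^{\mathcal D}F)^{br/t}
&\le C\sum_Qz_Q^{br}\gamma_Q(v_j)^r|E\cap D_Q|\\
&\le C\sum_Q(z_Q|Q|)^{br}\|v_j\chi_{E\cap D_Q}\|_{q_j}^r\\
&\le C\Big(\sum_Qz_Q|Q|\Big)^{br}\|v_j\chi_E\|_{q_j}^r.
\end{aligned}
$$
The last step uses the disjointness of the sets $D_Q$, and it is also valid for $q_j=\infty$. Together with (4.4), this proves (4.3).

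Since $1/p_j=(1-\vartheta)/q_j+\vartheta/r$, Hölder's inequality with (4.2) and (4.3) gives
$$
\|\omega_j\chi_E\|_{p_j}\le C\rho(G)^\tau\|v_j\chi_E\|_{q_j}.
$$
Applying this to every level set of $f_j$, we obtain
$$
\|f_j\|_{p_j,\alpha_j;\omega_j}\le C\rho(G)^\tau\|f_j\|_{q_j,\alpha_j;v_j}.
$$

*The output.* On $G$ we have $U\ge\rho^t$, so $\omega\ge\rho^{1/q+\tau}=\rho^{1/p}$. By (1.2),
$$
2^l\rho(G)^{1/p}\le\|g\|_{p,\infty;\omega}\le C\rho(G)^\tau\prod_i\|f_i\|_{q_i,\alpha_i;v_i}.
$$
Divide by $\rho(G)^\tau$. ∎

**Proof that (1.4) is sufficient.** Starting from $\vec p$, apply Proposition 4.1 successively to the coordinates with $q_i<p_i$. Each step strictly increases the sum of the reciprocal exponents, so each new sum exceeds $1/s$.

Then apply Proposition 4.2 to the coordinates with $q_i>p_i$. During this stage the sum stays at least $1/q>1/s$. All steps are therefore permitted.

This gives $\mathrm{RW}(\vec q,\vec\beta)$ with equality in (1.4). Smaller values of $\beta_i$ follow from the nesting of the spaces $\ell^\beta$. The constants are uniform when $[\vec v]_{\vec q}$ is bounded, so they are dominated by a nondecreasing function of $[\vec v]_{\vec q}$. ∎

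**Remark 4.3.** In the linear case, the improved endpoint needs only the hypothesis of [CGS], that is, the estimate for weights in $\widehat A_p$ with a constant controlled by the $A_1$ factor. Indeed, let $m=r_1=q=1$, $s=\infty$ and $v\in A_1$. In Proposition 4.1 use $U=vM(F/v)$. Then $U\ge F$, and $v(\{U>\lambda v\})\le C\|F\|_1/\lambda$ by the weighted weak type $(1,1)$ of $M$. Moreover, $\omega^p=v\,(M(F/v))^{1-p}\in\widehat A_p$. The rest of the proof is unchanged.

The two directions combine to give a multilinear version of the summation principle of [BC].

**Corollary 4.4.** *Let $r_i=1$ and $s=\infty$, and let $c_k>0$ with $\sum_kc_k<\infty$. Suppose that operators $T_k$, defined on a common domain, satisfy*
$$
\|T_k\vec f\|_{L^{1/m,\infty}(v^{1/m})}\le c_k\Phi([\vec v]_{\vec1})\prod_i\|f_i\|_{L^1(v_i)}
$$
*for all $\vec v\in\mathcal A_{\vec 1}=\mathcal R_{\vec 1}$. Then, for the same weights and every $0<\beta<m/(2m-1)$,*
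$$
\Big\|\sum_k|T_k\vec f|\Big\|_{L^{1/m,\infty}(v^{1/m})}\le C\Big(\sum_kc_k\Big)\prod_i\|f_i\|_{L^{1,\beta}(v_i)}.
$$

*Proof.* Choose $P>m$ with $\beta\le P/(2P-1)$. By Theorem A, the tuples $(T_k\vec f/c_k,\vec f)$ satisfy $\mathrm{RW}((P,\dots,P),\vec1)$. The target space $L^{P/m,\infty}$ is normable, so these estimates can be summed in $k$. Apply Theorem A again to return to $\vec q=\vec1$. ∎

By comparison, [LLO, Theorem 4.3] assumes the bounds at $(P,\dots,P)$ and gives the index $1/P<1/m$.

## 5. Theorem A: necessity

Suppose that the implication holds for every family. Fix $j$, and write $r=r_j$ and $b=1/r-1/q_j$.

**The test weight.** Let $d(x)=\operatorname{dist}(x_1,\mathbb Z)$. Put $v_j=d^b$ and $v_i=1$ for $i\ne j$. For a cube $Q$ of side length $\ell$, periodicity gives
$$
|\{x\in Q:d(x)<y\}|\le\frac{4y|Q|}{\min(\ell,1)}.
$$
If $\sup_Qd\le2\min(\ell,1)$, it follows that $(\sup_Qd)\langle1/d\rangle^*_{1,Q}\le8$. Otherwise $\ell<1$ and $\inf_Qd\ge\frac12\sup_Qd$, so the same product is at most $2$. Hence $\vec v\in\mathcal R_{\vec q}$.

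**The functions.** For a unit lattice cube $P$ and $k\ge1$, let $P^{(k)}$ be the set of $x\in P$ for which the fractional part of $x_1$ is less than $2^{-kr}$. Lemma 2.2 and a direct computation give, for every $\vec\omega\in\mathcal R_{\vec p}$,
$$
2^k\|\omega_j\chi_{P^{(k)}}\|_{p_j}\ge c\gamma_P(\omega_j),\qquad
2^k\|v_j\chi_{P^{(k)}}\|_{q_j}\le1. \tag{5.1}
$$
We use two configurations of a cube $Q$ and unit cubes $P_1,\dots,P_N$:

* (i) $Q=P_1=\dots=P_N=[0,1)^n$;
* (ii) $Q=[0,L)^n$ with $L\in\mathbb N$, and $P_1,\dots,P_N$ are its $N=L^n$ unit lattice cubes.

In both cases $\prod_k\gamma_{P_k}(\omega_j)^{1/N}=\gamma_Q(\omega_j)$. Define
$$
f_j=\max_{1\le k\le N}2^{k+1}\chi_{P_k^{(k)}},\qquad
f_i=\chi_Q\ \ (i\ne j),\qquad
g=N^{1/\alpha_j}|Q|^{-1/p_j}\chi_Q.
$$
Then $\{f_j>2^k\}$ is the union of the sets $P_l^{(l)}$ with $\max(k,1)\le l\le N$.

**The hypothesis holds.** Let $\vec\omega\in\mathcal R_{\vec p}$. By (5.1) and the inequality between power means and the geometric mean,
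$$
\|f_j\|_{p_j,\alpha_j;\omega_j}\ge c\big\|(\gamma_{P_k}(\omega_j))_{k=1}^N\big\|_{\ell^{\alpha_j}}\ge cN^{1/\alpha_j}\gamma_Q(\omega_j).
$$
For $i\ne j$, (2.1) gives $\|f_i\|_{p_i,\alpha_i;\omega_i}\ge\frac12|Q|^{1/p_i}\gamma_Q(\omega_i)$. Since $\omega\in\mathcal S_{1/p}$,
$$
\|g\|_{p,\infty;\omega}\le CN^{1/\alpha_j}|Q|^{1/p-1/p_j}\gamma_Q(\omega)\le C\prod_i\|f_i\|_{p_i,\alpha_i;\omega_i}.
$$
So the family of all these tuples satisfies $\mathrm{RW}(\vec p,\vec\alpha)$.

**What the conclusion forces.** By (5.1), the quantity $2^k\|v_j\chi_{\{f_j>2^k\}}\|_{q_j}$ is at most $C\min(1,2^k)$ for $k\le N$, and it vanishes for $k>N$. Hence
$$
\|f_j\|_{q_j,\beta_j;v_j}\le CN^{1/\beta_j}.
$$
Also $\|f_i\|_{q_i,\beta_i;1}\le C|Q|^{1/q_i}$ for $i\ne j$, and $\|v\chi_Q\|_q=c|Q|^{1/q}$ by periodicity. Thus $\mathrm{RW}(\vec q,\vec\beta)$, applied to the single tuple $\vec v$, implies
$$
N^{1/\alpha_j}|Q|^{1/q_j-1/p_j}\le CN^{1/\beta_j}.
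$$
Let $N\to\infty$. In configuration (i), $|Q|=1$, so $1/\beta_j\ge1/\alpha_j$. In configuration (ii), $|Q|=N$, so $1/\beta_j\ge1/\alpha_j+1/q_j-1/p_j$. Together these give (1.4), and Theorem A is proved. ∎

**Remark 5.1.** One cannot extrapolate from $p<s$ to $q=s$. Take $Q=(0,1)^n$, $f_i=\chi_Q$ and $g=x_1^{-1/s}\log(1/x_1)\chi_Q$. For $\vec\omega\in\mathcal R_{\vec p}$, (P3) gives
$$
\|g\omega\|_p\le\langle g\rangle_{1/s+\varepsilon,Q}\langle\omega\rangle_{1/p-1/s-\varepsilon,Q}\le C\gamma_Q(\omega)\le C\prod_i\|\omega_i\chi_Q\|_{p_i}.
$$
So $\mathrm{RW}(\vec p,\vec\alpha)$ holds for every $\vec\alpha$, whereas $\|g\|_{s,\infty;1}=\infty$.

## 6. Proof of Theorem B

By Theorem A, $\mathrm{RW}(\vec q,\vec\beta)$ holds for some $\vec\beta$. This property is preserved when $|g|$ is decreased. By truncation and monotone convergence, we may therefore assume that $\Gamma=\|gv\|_q\in(0,\infty)$.

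Choose finite numbers $N_i>\|f_iv_i\|_{q_i}$, and put $N=\prod_iN_i$. Define
$$
R_0=(|g|v/\Gamma)^q+\sum_i(|f_i|v_i/N_i)^{q_i},\qquad R=(M\sqrt{R_0})^2.
$$
Then $R\ge R_0$ and $I:=\int R\le C$. By the Coifman–Rochberg theorem, $R^{1/4}\in A_1$ with a dimensional constant. Logarithms of $A_\infty$ weights belong to BMO. Hence, by Lemma 2.1, the functions
$$
\phi_i=\log_2(N_iR^{1/q_i}/v_i)
$$
have BMO norm at most $C$. They also satisfy $|f_i|\le2^{\phi_i}$.

For $k\in\mathbb Z^m$ put $\psi_k=2^{-\sum_i|\phi_i-k_i|}$. The BMO norm of $\log\psi_k$ is bounded uniformly in $k$. By the John–Nirenberg inequality, there is $K$ such that $\psi_k^{\pm1}\in\mathcal S_K$ uniformly in $k$.

All the indices $1/q-1/s$ and $1/r_i-1/q_i$ are positive. So Lemma 2.1, (P3) and (P1) provide $\varepsilon\in(0,1]$ such that the weights $\omega_i=v_i\psi_k^{2\varepsilon}$ satisfy $[\vec\omega]_{\vec q}\le C$ for every $k$. Put
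$$
B_k=\int R\,\psi_k^{\varepsilon q}.
$$
Summing geometric series gives $\sum_kB_k\le C$.

On $\{|f_i|>2^l\}$ we have $\phi_i>l$, and hence $2^l\psi_k^\varepsilon\le2^{\phi_i}2^{-\varepsilon|l-k_i|}$. Since $\psi_k\le1$ and $q_i\ge q$, it follows that
$$
2^l\|\omega_i\chi_{\{|f_i|>2^l\}}\|_{q_i}\le2^{-\varepsilon|l-k_i|}N_iB_k^{1/q_i}.
$$
Thus $\|f_i\|_{q_i,\beta_i;\omega_i}\le CN_iB_k^{1/q_i}$, and $\mathrm{RW}(\vec q,\vec\beta)$ gives
$$
\|g\|_{q,\infty;\omega}^q\le CN^qB_k. \tag{6.1}
$$

Let $G=\{(|g|v/\Gamma)^q>R/(2I)\}$. The integral of $(|g|v/\Gamma)^q$ outside $G$ is at most $1/2$, so $\int_GR\ge1/2$. Partition $G$ into the sets
$$
G_k=G\cap\{k_i\le\phi_i<k_i+1\text{ for all }i\}.
$$
We have $2^{\sum_i\phi_i}=NR^{1/q}/v$ everywhere, and $\psi_k\ge2^{-m}$ on $G_k$. Therefore, on $G_k$,
$$
|g|\ge c\,\frac\Gamma N\,2^{\sum_ik_i},\qquad2^{\sum_ik_i}\,\omega\ge cNR^{1/q}.
$$
With (6.1), this gives $\Gamma^q\int_{G_k}R\le CN^qB_k$. Summing over $k$ yields $\Gamma\le CN$. Finally let $N_i\downarrow\|f_iv_i\|_{q_i}$. ∎

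## 7. Proof of Theorem C

Write $w=\sigma^{1-p}$. By (1.1), the condition $w\in A_p^{\mathcal R}$ reads
$$
\sup_Q\ \langle w\rangle_{1,Q}\big(\langle\sigma\rangle^*_{1,Q}\big)^{p-1}<\infty. \tag{7.1}
$$

**Construction.** Put
$$
\lambda=4^n,\qquad a_-=\lambda^{-p},\qquad a_+=\lambda^{-1}(1-\lambda^{-p-1}).
$$
Then $0<a_\pm<4^{-n}$, and
$$
a_+\lambda+a_-\lambda^{-1}=1,\qquad a_+\lambda^{1-p}+a_-\lambda^{p-1}\le\tfrac12. \tag{7.2}
$$
In the interior of $Q_\varnothing=[0,1]^n$, choose disjoint closed cubes $Q_+,Q_-$ of volumes $a_+,a_-$. Repeating this pattern by similarity gives a cube $Q_\xi$ for every finite word $\xi$ in the letters $+,-$.

Let $S(\xi)$ be the number of plus signs in $\xi$ minus the number of minus signs. Put $Y_\xi=Q_\xi\setminus(Q_{\xi+}\cup Q_{\xi-})$. These sets partition $Q_\varnothing$ up to a null set, and $|Y_\xi|\ge|Q_\xi|/2$. Define
$$
\sigma=\lambda^{S(\xi)}\ \text{ on }Y_\xi,\qquad\sigma=1\ \text{ outside }Q_\varnothing,\qquad w=\sigma^{1-p}.
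$$

Consider an infinite random word whose letters are independent, with probabilities $\pi_+=a_+\lambda$ and $\pi_-=a_-/\lambda$. These sum to one by (7.2). The probability that the word begins with $\xi$ is
$$
\pi(\xi)=|Q_\xi|\lambda^{S(\xi)}.
$$

**The weight belongs to $A_p^{\mathcal R}$.** By (7.2),
$$
\int_{Q_\varnothing}w\le\sum_{N\ge0}(a_+\lambda^{1-p}+a_-\lambda^{p-1})^N\le2.
$$
For an integer $k\ge1$, the set $\{\sigma\ge\lambda^k\}$ is covered by the cubes $Q_\xi$ such that $S$ first reaches $k$ at the last letter of $\xi$. None of these words is a prefix of another, so their probabilities sum to at most one. Hence $|\{\sigma\ge\lambda^k\}|\le\lambda^{-k}$. By self-similarity, for every word $\xi$,
$$
\langle w\rangle_{1,Q_\xi}\le2\lambda^{(1-p)S(\xi)},\qquad
\langle\sigma\rangle^*_{1,Q_\xi}\le\lambda^{S(\xi)+1}. \tag{7.3}
$$

Now let $Q\subset Q_\varnothing$ be any cube, and let $Q_\xi$ be the smallest cube of the construction containing it. If $Q$ meets no grandchild of $Q_\xi$, then $\sigma\lambda^{-S(\xi)}$ takes only the values $\lambda^{-1},1,\lambda$ on $Q$. Otherwise $Q$ meets both a grandchild and the complement of the child containing that grandchild. In that case $|Q|\ge c|Q_\xi|$, and we can use (7.3). Either way, the expression in (7.1) is bounded.

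If $Q\not\subset Q_\varnothing$, then either $Q$ misses $Q_+\cup Q_-$, so that $\sigma=1$ on $Q$, or $|Q|\ge c$. In the latter case both averages in (7.1) are bounded, by (7.3) with $\xi=\varnothing$. This proves (7.1).

**There is no factorization.** Every weight $V=\prod_l(Mh_l)^{\theta_l}$ as in the theorem satisfies
$$
\langle V\rangle^*_{1,Q}\le C\operatorname*{ess\,inf}_QV\quad\text{for all }Q. \tag{7.4}
$$
For $V=Mh$, this follows from the bound $Mh\le M(h\chi_{3Q})+C\inf_QMh$ on $Q$ and the weak type $(1,1)$ of $M$. The weak Hölder inequality then gives it for products.

Suppose that $w\approx uV^{1-p}$, where $u\in A_1$ and $V$ is any weight satisfying (7.4). From now on constants may depend on this factorization. Put $T=u^{1/(p-1)}$, so that $\sigma\approx V/T$.

Let $V_\xi$ and $T_\xi$ be the essential infima of $V$ and $T$ on $Q_\xi$. They are positive and finite, and they do not decrease when $\xi$ is extended. By (7.4) and the $A_1$ condition, for a large constant $C$ each of the sets $\{V>CV_\xi\}$ and $\{T>CT_\xi\}$ occupies at most one eighth of $Q_\xi$. So $V\approx V_\xi$ and $T\approx T_\xi$ on a subset of $Y_\xi$ of positive measure. It follows that
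$$
V_\xi\approx\lambda^{S(\xi)}T_\xi\quad\text{uniformly in }\xi. \tag{7.5}
$$

If $\eta$ consists of $J$ minus signs, then (7.5) and $V_{\xi\eta}\ge V_\xi$ give $T_{\xi\eta}\ge c\lambda^JT_\xi$. Fix $J$ with $c\lambda^J\ge2$. For every other word $\eta$ of length $J$, we still have $T_{\xi\eta}\ge T_\xi$. Thus
$$
\sum_{|\eta|=J}\pi(\eta)T_{\xi\eta}\ge(1+\pi_-^J)T_\xi.
$$
Put $X_N=\sum_{|\xi|=NJ}V_\xi\chi_{Q_\xi}$. Iterating the last inequality and using (7.5), we get
$$
\int X_N\ge c\sum_{|\xi|=NJ}\pi(\xi)T_\xi\ge c\,T_\varnothing(1+\pi_-^J)^N. \tag{7.6}
$$

On the other hand, $X_N\le V\chi_{Q_\varnothing}$. With $B=\langle V\rangle^*_{1,Q_\varnothing}<\infty$, this gives $|\{X_N>y\}|\le\min(1,B/y)$. It also gives $V_\xi|Q_\xi|\le B$, so $X_N\le Ba^{-NJ}$, where $a=\min(a_+,a_-)$. Therefore
$$
\int X_N\le\int_0^{Ba^{-NJ}}\min(1,B/y)\,dy=B\big(1+NJ\log(1/a)\big).
$$
This bound is linear in $N$, which contradicts the exponential growth in (7.6). ∎
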